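\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^{N-1}}
\newcommand{\into}{\int_\Omega}
\newcommand{\intdo}{\int_{\partial\Omega}}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title[Sharp solvability for singular 1-Laplacian equations]{Sharp solvability and uniqueness for singular 1-Laplacian equations with gradient terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the homogeneous Dirichlet problem for
\[
-\Delta_1u=g(u)|Du|+h(u)f
\]
in a bounded Lipschitz domain, where $0\le f\in L^1(\Omega)$ and the continuous functions $g>0$, $h\ge0$ may be arbitrarily singular at the origin. If $h(0)=+\infty$, we prove that a bounded solution exists if and only if $h(s)\le\|f\|_{W^{-1,\infty}}^{-1}$ for some $s>0$, whatever $g$ is. This removes the local lower bound on $f$ and the growth conditions from a theorem of Mart\'inez Aparicio, Oliva and Petitta, and replaces their smallness assumption by the exact one. For $f\in L^N(\Omega)$ we give necessary and sufficient conditions for all $g$ and $h$. If $h$ is strictly decreasing, the bounded solution is unique and its maximum is explicit; for singular $h$ of this kind we also determine when all data in $L^{m,1}(\Omega)$, $1\le m<N$, admit a solution. When $g$ is not integrable at zero, every solution is positive at almost every boundary point.
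\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper deals with non-negative solutions of
\begin{equation}\label{P}
\begin{cases}
-\Delta_1u=g(u)|Du|+h(u)f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Delta_1u=\diver(Du/|Du|)$ and $\Omega\subset\R^N$, $N\ge2$, is a bounded connected open set with Lipschitz boundary. The datum $f$ is non-negative, and $g$, $h$ are continuous and possibly infinite at the origin.

The notion of solution for such problems comes from \cite{ABCM} and rests on Anzellotti's pairing \cite{Anz}. For $g\equiv0$, singular sources are studied in \cite{DGS}. The balance between the summability of $f$ and the decay of $h$ is determined in \cite{MOP1}, and a threshold given by the Cheeger constant appears in \cite{MS}. The reaction term $|Du|$ is treated in \cite{ADS,DS}, and it is known to produce many unbounded solutions \cite{AbDS}. Giachetti, Oliva and Petitta \cite{GOP} allowed $g(s)=\lambda s^{-\theta}$ with $\theta<1$ and, under further assumptions, with $\theta=1$ and $\lambda<1$.

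The closest result, and the most general one we know, is due to Mart\'inez Aparicio, Oliva and Petitta \cite[Theorem 3.6]{MOP}. They obtain a bounded solution for $0<f\in L^{N,\infty}(\Omega)$ with
\begin{equation}\label{small}
\tilde{\mathcal S}_1\|f\|_{L^{N,\infty}(\Omega)}\limsup_{s\to+\infty}h(s)<1,
\end{equation}
where $\tilde{\mathcal S}_1$ is the best constant of the embedding $W^{1,1}_0(\Omega)\hookrightarrow L^{\frac N{N-1},1}(\Omega)$. They require either that $g$ be integrable at zero or that, for some $\theta>1$ and $\gamma>0$,
\begin{equation}\label{extra}
\operatorname*{ess\,inf}_\omega f>0\quad\forall\omega\subset\subset\Omega,\qquad g(s)\le s^{-\theta}\ \text{ and }\ h(s)\ge s^{-\gamma}\ \text{ near }0.
\end{equation}
They also prove that, if $g$ is not integrable at zero and $h>0$, each solution is positive on some part of $\partial\Omega$ of positive measure \cite[Theorem 3.7]{MOP}.

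We show that none of the conditions in \eqref{extra} is needed, and we replace \eqref{small} by a condition which is also necessary. For power nonlinearities our results read as follows.

\begin{theorem}\label{th:model}
Let $\lambda,\theta,\gamma>0$, let $0\le f\in L^1(\Omega)$, $f\not\equiv0$, and consider
\begin{equation}\label{model}
-\Delta_1u=\lambda\frac{|Du|}{u^\theta}+\frac f{u^\gamma}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
\begin{enumerate}
\item[(i)] A bounded solution exists if and only if $f\in W^{-1,\infty}(\Omega)$. It is unique, and
\[
\|u\|_{L^\infty(\Omega)}^\gamma=\|f\|_{W^{-1,\infty}(\Omega)}.
\]
\item[(ii)] Let $1\le m<N$ and $\kappa=\frac{N-m}{m(N-1)}$. Problem \eqref{model} has a solution for every such $f\in L^{m,1}(\Omega)$ if and only if one of the following holds:
\[
\theta>1,\ \gamma\ge\kappa;\qquad \theta=1,\ \lambda\ne1,\ \gamma\ge\kappa\max\{1,\lambda\};\qquad \theta=\lambda=1,\ \gamma>\kappa.
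\]
\item[(iii)] If $\theta\ge1$, every solution is positive $\HH$-a.e.\ on $\partial\Omega$.
\end{enumerate}
\end{theorem}

Our starting point is that the equation bounds the total variation of $v=\Gamma(u)$, where $\Gamma'=g$. By the Poincar\'e inequality, a limit of approximate solutions then either has $v\in BV(\Omega)$ or collapses to $v\equiv-\infty$. We exclude the collapse by strengthening the source on a set which minimizes a prescribed curvature functional. The minimality of this set later shows that the modification is not active.

Several tools are borrowed. Exponential test functions are used to rule out jumps in \cite{ADS,GOP,MOP}, and switching off the gradient term above a given level is a device of \cite{GOP}. When $f=0$, the function $-v$ solves the level set equation of the inverse mean curvature flow. Our comparison principle adapts the dilation argument of Huisken and Ilmanen \cite{HI} for that flow. The boundary condition that we find for non-integrable $g$ is the outer obstacle condition of Xu \cite{Xu}.

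\subsection{Plan of the paper}
Section \ref{s2} collects the tools, and Section \ref{s3} states the general results. Solutions are constructed in Section \ref{s4}. Necessary conditions and uniqueness are proved in Section \ref{s5}, and boundary positivity in Section \ref{s6}. Section \ref{s7} contains the counterexamples.

\section{Preliminaries}\label{s2}

\subsection{Notation}
Integrals over $\partial\Omega$ are taken with respect to $\HH$. We write $T_k(s)=\max\{-k,\min\{s,k\}\}$ and $N'=\frac N{N-1}$, and $\omega_N$ is the volume of the unit ball. If $f_*$ is the decreasing rearrangement of $f$, then
\[
\|f\|_{L^{m,1}}=\int_0^\infty t^{\frac1m-1}f_*(t)\,dt,\qquad \|f\|_{L^{q,\infty}}=\sup_{t>0}t^{\frac1q}f_*(t).
\]
The first is a Banach norm, $L^{1,1}=L^1$, and $\into|f\phi|\le\|f\|_{L^{m,1}}\|\phi\|_{L^{m',\infty}}$ for $m>1$.

\subsection{Functions of bounded variation}
We follow \cite{AFP}. For $\phi\in BV(\Omega)$ we put
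\[
\|\phi\|=\into|D\phi|+\intdo|\phi|,
\]
which is the total variation in $\R^N$ of the extension of $\phi$ by zero. For $E\subset\Omega$, $P(E)=\|\chi_E\|$ is the perimeter in $\R^N$, and $P(E;B)=|D\chi_E|(B)$ for Borel sets $B\subset\Omega$. We use the coarea formula and the inequality
\begin{equation}\label{submod}
\|\max\{\phi,\psi\}\|+\|\min\{\phi,\psi\}\|\le\|\phi\|+\|\psi\|.
\end{equation}
We denote by $\phi^*$ the precise representative and by $\phi^-<\phi^+$ the one-sided limits on the jump set $J_\phi$. If $D^j\phi=0$, we identify $\phi$ with $\phi^*$. Since $\phi^*$ outside $J_\phi$ and the boundary trace are approximate limits $\HH$-a.e., they commute with continuous functions.

Let $0\le u\in BV(\Omega)$ with $D^ju=0$. Let $\zeta\colon[0,\infty)\to[-\infty,\infty)$ be continuous, non-decreasing and locally Lipschitz in $(0,\infty)$, with $\zeta(u)\in BV_{\rm loc}(\Omega)$. The measure $P(\{u>t\};\cdot)$ is concentrated on $\{u=t\}$, so the coarea formula gives
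\begin{equation}\label{chain}
|D\zeta(u)|(B)=\int_0^\infty\zeta'(t)P(\{u>t\};B)\,dt=\int_B\zeta'(u)|Du|.
\end{equation}

\begin{lemma}\label{l:poinc}
Let $v\colon\Omega\to[-\infty,\infty]$ be measurable and finite on a set of positive measure. If $\sup_k\into|DT_k(v)|<\infty$, then $v\in BV(\Omega)$.
\end{lemma}

\begin{proof}
Let $c_k$ be the mean of $T_k(v)$. Since $\Omega$ is connected and Lipschitz, the Poincar\'e inequality gives $\into|T_k(v)-c_k|\le C$. Restricting the integral to a set of positive measure on which $v$ is bounded, we see that $c_k$ is bounded. Hence $T_k(v)$ is bounded in $BV(\Omega)$, and we let $k\to\infty$.
\end{proof}

\subsection{The Gauss--Green formula and admissible measures}
Let $z\in L^\infty(\Omega)^N$, $\|z\|_\infty\le1$, be such that $\diver z$ is a finite measure. We use the following facts from \cite{Anz,CF,CD,DGS}. The measure $\diver z$ vanishes on $\HH$-null sets, and $z$ has a normal trace with $|[z,\nu]|\le1$. If $\phi\in BV(\Omega)$ and $\phi^*\in L^1(\Omega,|\diver z|)$, then
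\[
(z,D\phi):=\diver(\phi z)-\phi^*\diver z
\]
is a measure, $|(z,D\phi)|\le|D\phi|$, and
\begin{equation}\label{green}
\into\phi^*\diver z+\into(z,D\phi)=\intdo\phi\,[z,\nu].
\end{equation}
For bounded $BV$ functions without jumps, the Leibniz rule $(z,D(\phi\psi))=\phi(z,D\psi)+\psi(z,D\phi)$ holds. By polynomial approximation, such functions also satisfy
\begin{equation}\label{pchain}
(z,D\Psi(\phi))=\Psi'(\phi)(z,D\phi)\qquad\forall\Psi\in C^1(\R).
\end{equation}

We call a Radon measure $\mu\ge0$ on $\Omega$ \emph{admissible} if $\into\varphi\,d\mu\le\into|\nabla\varphi|$ for all $0\le\varphi\in C^1_c(\Omega)$. Any non-negative measure below an admissible one is admissible. The next lemma is classical.

\begin{lemma}\label{l:adm}
A Radon measure $\mu\ge0$ is admissible if and only if $\mu=-\diver z$ with $\|z\|_\infty\le1$. In this case $\mu$ is finite, and $\into\phi^*\,d\mu\le\|\phi\|$ for all $\phi\in BV(\Omega)\cap L^\infty(\Omega)$.
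\end{lemma}

\begin{proof}
Let $\mu$ be admissible. Testing with $\sqrt{\varphi^2+\varepsilon^2}-\varepsilon$, we get $|\into\varphi\,d\mu|\le\into|\nabla\varphi|$ for all $\varphi\in C^1_c(\Omega)$. The Hahn--Banach theorem then provides $z$. The converse is clear. As $\Omega$ is Lipschitz, there are cut-off functions tending to $1$ whose gradients are bounded in $L^1$, so $\mu$ is finite. The last assertion follows from \eqref{green}.
\end{proof}

\begin{lemma}\label{l:level}
Let $\mu=-\diver z\ge0$ with $\|z\|_\infty\le1$, and let $0\le u\in BV(\Omega)$ with $D^ju=0$. Put
\[
\mathcal D(t)=P(\{u>t\})-\mu(\{u>t\}),\qquad t>0.
\]
\begin{enumerate}
\item[(a)] We have $\mathcal D\ge0$ and $u\in L^1(\Omega,\mu)$. If $\zeta$ is non-decreasing and locally Lipschitz in $[0,\infty)$, $\zeta(0)=0$ and $\zeta(u)\in BV(\Omega)$, then
\[
\|\zeta(u)\|-\into\zeta(u)\,d\mu=\int_0^\infty\zeta'(t)\mathcal D(t)\,dt.
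\]
\item[(b)] We have $\mathcal D=0$ a.e.\ if and only if $(z,Du)=|Du|$ in $\Omega$ and $u(1+[z,\nu])=0$ on $\partial\Omega$.
\item[(c)] If $(z,Du)=|Du|$, then $(z,D\zeta(u))=|D\zeta(u)|$ for every non-decreasing Lipschitz $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\{u>t\}$ has density one wherever the approximate limit of $u$ exceeds $t$. Thus $\mathcal D\ge0$ by Lemma \ref{l:adm}. The rest of (a) follows from the coarea and layer cake formulas. By (a) and \eqref{green},
\[
\int_0^\infty\mathcal D=\into\big(|Du|-(z,Du)\big)+\intdo u(1+[z,\nu]),
\]
which gives (b). For (c) we may assume $0\le\zeta'\le1$. By \eqref{chain}, $|Du|=|D\zeta(u)|+|D(u-\zeta(u))|$. The pairing is additive and is bounded by the total variation for each summand, so both bounds are equalities.
\end{proof}

\section{Setting and main results}\label{s3}

Throughout, $g\colon[0,\infty)\to(0,\infty]$ and $h\colon[0,\infty)\to[0,\infty]$ are continuous and finite in $(0,\infty)$. We assume $0\le f\in L^1(\Omega)$, $f\not\equiv0$, and we set $h(u)f=0$ where $f=0$. Let
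\[
\Gamma(s)=\int_1^sg(t)\,dt,
\]
so that $g$ is integrable at zero exactly when $\Gamma(0)>-\infty$. We use the notion of solution of \cite[Definition 3.1]{MOP}.

\begin{defin}\label{def}
A function $0\le u\in BV(\Omega)$ is a \emph{solution} of \eqref{P} if $D^ju=0$, $\Gamma(u)\in BV_{\rm loc}(\Omega)$, $h(u)f\in L^1(\Omega)$, and for some $z\in L^\infty(\Omega)^N$ with $\|z\|_\infty\le1$,
\begin{gather}
-\diver z=g(u)|Du|+h(u)f\quad\text{as measures in }\Omega,\label{d1}\\
(z,Du)=|Du|\quad\text{as measures in }\Omega,\label{d2}\\
u(1+[z,\nu])=0\quad\HH\text{-a.e.\ on }\partial\Omega.\label{d3}
\end{gather}
\end{defin}

By Lemma \ref{l:adm}, $\diver z$ is automatically a finite measure. The threshold for existence is the weighted Cheeger constant
\[
\Lambda=\Lambda(f)=\inf\Big\{\frac{P(E)}{\int_Ef}\ :\ E\subset\Omega,\ \int_Ef>0\Big\}\in[0,\infty).
\]
By the coarea formula and Lemma \ref{l:adm}, for $c\ge0$ the measure $cf\,dx$ is admissible if and only if $c\le\Lambda$. Hence $\Lambda=\|f\|_{W^{-1,\infty}(\Omega)}^{-1}$, with $\Lambda=0$ when $f\notin W^{-1,\infty}(\Omega)$.

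\begin{theorem}\label{th:bdd}
Let $0\le f\in L^1(\Omega)$, $f\not\equiv0$.
\begin{enumerate}
\item[(i)] Suppose that $h(0)>\Lambda$, or that $g$ is integrable at zero. Then \eqref{P} has a bounded solution if and only if $h(s)\le\Lambda$ for some $s\ge0$.
\item[(ii)] Suppose that $g$ is not integrable at zero and that the infimum $\Lambda$ is attained. Then \eqref{P} has a bounded solution if and only if $h(s)=\Lambda$ for some $s>0$.
\item[(iii)] If $\Lambda$ is attained, then for any $g$ and every $M>0$ with $h(M)=\Lambda$ there is a solution with $\|u\|_\infty=M$.
\end{enumerate}
The infimum $\Lambda$ is attained whenever $f\in L^N(\Omega)$.
\end{theorem}

\begin{remark}
Condition \eqref{small} implies $h(s)<\Lambda$ for large $s$, and \eqref{extra} implies $h(0)=\infty$. So (i) contains \cite[Theorem 3.6]{MOP}. For $h(0)=\infty$ it also covers, for instance, $g(s)=e^{1/s}$, data vanishing on open sets, and data outside $L^{N,\infty}(\Omega)$.

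If $g$ is integrable at zero, $f\in L^N(\Omega)$ and $h(0)<\Lambda<\sup h$, then (i) and (iii) are realized by the trivial solution and by a non-trivial one, respectively. The coexistence shown by examples in \cite[Section 7]{MOP} therefore occurs on every domain.
\end{remark}

\begin{remark}
The theorem gives no criterion in one case: $g$ is not integrable at zero, $h(0)\le\Lambda$, and $\Lambda$ is not attained. Proposition \ref{p:sharp} shows that the criterion in (ii) is false, for a suitable $h$, for \emph{every} datum whose constant $\Lambda$ is not attained.
\end{remark}

\begin{theorem}\label{th:uniq}
Let $h$ be strictly decreasing. Then \eqref{P} has at most one bounded solution $u$, and $u$ lies below every other solution. If $u\not\equiv0$, then $h(\|u\|_\infty)=\Lambda$.
\end{theorem}

Uniqueness fails among unbounded solutions; see \cite[Example 2]{MOP}. Such solutions are, however, the only possibility when $\Lambda=0$ and $h>0$. To treat this case we set
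\[
Z(s)=\int_1^se^{\Gamma(s)-\Gamma(t)}\,dt\quad\text{for }s\ge1,\qquad Z=0\ \text{ in }[0,1].
\]

\begin{theorem}\label{th:Lm}
Let $h(0)=\infty$, $1\le m<N$ and $\kappa=\frac{N-m}{m(N-1)}$. If
\begin{equation}\label{hZ}
\limsup_{s\to\infty}h(s)Z(s)^\kappa<\infty,
\end{equation}
then \eqref{P} has a solution for every $0\le f\in L^{m,1}(\Omega)$, $f\not\equiv0$. If $h$ is strictly decreasing and \eqref{hZ} fails, there is $0<f\in L^{m,1}(\Omega)$ for which \eqref{P} has no solution.
\end{theorem}

\begin{theorem}\label{th:trace}
Every solution of \eqref{P} satisfies $\Gamma(u)\in BV(\Omega)$. If $g$ is not integrable at zero, then $u>0$ and $[z,\nu]=-1$ $\HH$-a.e.\ on $\partial\Omega$, and
\[
\into g(u)|Du|+\into h(u)f=\HH(\partial\Omega).
\]
\end{theorem}

Theorem \ref{th:model} is a special case of these results. Indeed, for $g(s)=\lambda s^{-\theta}$ the function $Z$ grows faster than any power if $\theta<1$, and it is comparable to $s$ at infinity if $\theta>1$. If $\theta=1$, it is comparable to $s^{\max\{1,\lambda\}}$ for $\lambda\ne1$, and to $s\log s$ for $\lambda=1$.

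\section{Existence of solutions}\label{s4}

Our non-trivial solutions all come from the following statement.

\begin{proposition}\label{p:exist}
Suppose that there are $a>0$ and $E\subset\Omega$ with
\begin{equation}\label{L}
|E|>0,\qquad P(E)\le h(a)\int_Ef,
\end{equation}
and that one of the following holds:
\begin{enumerate}
\item[(A)] $h(b)\le\Lambda$ for some $b\ge a$;
\item[(B)] $f\in L^{m,1}(\Omega)$ for some $1\le m<N$, and \eqref{hZ} holds.
\end{enumerate}
Then \eqref{P} has a solution. In case {\rm(A)} it satisfies $a\le\|u\|_\infty\le b$.
\end{proposition}

Condition \eqref{L} holds for some $E$ if $h(a)>\Lambda$, or if $h(a)=\Lambda$ and $\Lambda$ is attained. In particular, the proposition gives the existence part of Theorem \ref{th:Lm}.

The functional
\[
J(G)=P(G)-h(a)\int_Gf,\qquad G\subset\Omega,
\]
has a minimizer, by compactness and lower semicontinuity. If $\min J=0$, then $E$ is a minimizer. If $\min J<0$, every minimizer satisfies \eqref{L}. So we may assume that $E$ minimizes $J$. Note that $h(a)>0$ and $\int_Ef>0$. We define
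\[
\hat h(x,s)=\begin{cases}\frac as\,h(a)&\text{if }x\in E\text{ and }0\le s<a,\\ h(s)&\text{otherwise},\end{cases}
\]
so that $\hat h(x,0)=\infty$ for $x\in E$.

Let $f_n=T_n(f)$ and $a_n=\min\{a,1\}/(n+1)$. In case (A) let $b_n=b$. In case (B) we have $h(s)\to0$ as $s\to\infty$, because $Z(s)\ge s-1$. Since $\Lambda(f_n)>0$, we can then choose $b_n>\max\{a,1\}$ with $h(b_n)\le\Lambda(f_n)$. This inequality holds in case (A) too.

Put $\alpha_n=\Gamma(a_n)$ and $\beta_n=\Gamma(b_n)$, and let $\tau_n$ be the projection of $\R$ onto $[\alpha_n,\beta_n]$. For $p>1$ consider the problem
\begin{equation}\label{approx}
-\diver\big(e^{\tau_n(y)}|\nabla y|^{p-2}\nabla y\big)=e^{\tau_n(y)}\,\hat h\big(x,\Gamma^{-1}(\tau_n(y))\big)f_n,\qquad y\in\alpha_n+W^{1,p}_0(\Omega).
\end{equation}
The coefficient lies between two positive constants, and the right-hand side is a bounded Carath\'eodory function. Hence a weak solution exists by the Leray--Lions theorem \cite{LL}. Testing with $(\alpha_n-y)^+$ shows that $y\ge\alpha_n$.

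\begin{lemma}\label{l:A}
There is $A_n\ge1$, independent of $p$, such that $\into|\nabla y|^p\le A_n$.
\end{lemma}

\begin{proof}
Testing with $\tau_n(y)-\alpha_n$ bounds $\into|\nabla\tau_n(y)|^p$ by a constant which does not depend on $p$. Testing with $\psi=(y-\beta_n)^+$ and using $h(b_n)\le\Lambda(f_n)$, we get
\[
\into|\nabla\psi|^p=h(b_n)\into f_n\psi\le\into|\nabla\psi|\le\frac1p\into|\nabla\psi|^p+\frac{p-1}p|\Omega|.
\]
Thus $\into|\nabla\psi|^p\le|\Omega|$.
\end{proof}

Let $K_n=0$ in case (A), and $K_n=\sup_{(1,b_n]}Z'/g$ in case (B). Fix $p_n>1$ such that
\begin{equation}\label{pn}
(p_n-1)(1+\log A_n+K_n)\le1/n.
\end{equation}
Let $y_n$ solve \eqref{approx} with $p=p_n$, and put
\[
v_n=\tau_n(y_n),\quad u_n=\Gamma^{-1}(v_n),\quad z_n=|\nabla y_n|^{p_n-2}\nabla y_n,\quad F_n=\hat h(x,u_n)f_n.
\]
Then $z_n\cdot\nabla v_n=|\nabla v_n|^{p_n}$. Testing \eqref{approx} with $e^{-v_n}\phi$ gives
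\begin{equation}\label{weak}
\into z_n\cdot\nabla\phi=\into\big(|\nabla v_n|^{p_n}+F_n\big)\phi\qquad\forall\phi\in W^{1,p_n}_0(\Omega)\cap L^\infty(\Omega).
\end{equation}
We shall repeatedly use the inequality $\xi\le\xi^{p_n}+(p_n-1)$, valid for $\xi\ge0$.

\begin{lemma}\label{l:equi}
For every $t\in(\Gamma(0),\Gamma(\infty))$, the sequence $e^{v_n}F_n\chi_{\{v_n>t\}}$ is equi-integrable. In case {\rm(B)}, $(u_n-1)^+$ is bounded in $W^{1,1}_0(\Omega)$.
\end{lemma}

\begin{proof}
In case (A) the sequence is bounded by $C_tf$. Assume (B). Since $e^\Gamma\le C(1+Z)$, condition \eqref{hZ} gives
\begin{equation}\label{dom}
\big(e^{v_n}\chi_{\{v_n>t\}}+Z(u_n)\big)F_n\le C_t\,(1+Z(u_n))^{1-\kappa}f.
\end{equation}
Let $I_n=\into Z(u_n)F_n$, which is finite. We have $Z'=gZ+1$ in $(1,\infty)$. Given a Borel function $\rho$ with $0\le\rho\le Z'$ and $\rho=0$ in $[0,1]$, let
\[
Y(s)=\int_0^se^{\Gamma(s)-\Gamma(r)}\rho(r)\,dr,\qquad\text{so that }Y'=gY+\rho.
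\]
The choice $\phi=Y(u_n)$ in \eqref{weak} gives $\into\frac{\rho(u_n)}{g(u_n)}|\nabla v_n|^{p_n}=\into Y(u_n)F_n$. By \eqref{pn},
\begin{equation}\label{rho}
\into\rho(u_n)|\nabla u_n|\le\into Y(u_n)F_n+|\Omega|.
\end{equation}
For $\rho=\chi_{(1,\infty)}$ we have $Y=Z$, so $\into|\nabla(u_n-1)^+|\le I_n+|\Omega|$.

Next take $\rho=Z'\chi_{\{L<Z<2L\}}$ with $L>0$. As $e^{-\Gamma}Z$ is non-decreasing,
\[
Y(s)\le\frac1L\int_0^se^{\Gamma(s)-\Gamma(r)}Z(r)\rho(r)\,dr\le\frac{Z(s)}L\int_0^s\rho\le Z(s).
\]
By \eqref{rho} and the Sobolev inequality for $\min\{(Z(u_n)-L)^+,L\}$, we obtain
\[
L\,|\{Z(u_n)\ge2L\}|^{1/N'}\le C(I_n+1)\qquad\forall L>0.
\]
Hence $\|1+Z(u_n)\|_{L^{N',\infty}}\le C(I_n+1)$. For $m>1$ we have $(1-\kappa)m'=N'$. Therefore, for every measurable $B\subset\Omega$,
\begin{equation}\label{hold}
\int_B(1+Z(u_n))^{1-\kappa}f\le C\|f\chi_B\|_{L^{m,1}}(I_n+1)^{1-\kappa}.
\end{equation}
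This also holds for $m=1$, where $\kappa=1$. Taking $B=\Omega$ and using \eqref{dom}, we get $I_n\le C(I_n+1)^{1-\kappa}$, so $I_n$ is bounded. Finally, $\|f\chi_B\|_{L^{m,1}}\to0$ as $|B|\to0$. Thus \eqref{dom} and \eqref{hold} give the equi-integrability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exist}]
We pass to subsequences without relabelling.

\medskip\noindent\textbf{Step 1.} The limit function.

By Lemma \ref{l:A} and \eqref{pn}, $\|z_n\|_{L^{p_n'}}\le e^{1/n}$. Hence $z_n\rightharpoonup z$ in $L^2(\Omega)^N$. Moreover $\|z\|_{L^q}\le|\Omega|^{1/q}$ for all finite $q$, so $\|z\|_\infty\le1$. From \eqref{weak},
\[
\limsup_n\into\big(|\nabla v_n|+F_n\big)\varphi\le\into z\cdot\nabla\varphi\qquad\forall\,0\le\varphi\in C^1_c(\Omega).
\]
Thus $\arctan v_n$ is bounded in $BV_{\rm loc}(\Omega)$. So $v_n\to v$ and $u_n\to u$ a.e., where $u$ takes values in $[0,\infty]$ and $v=\Gamma(u)$. In case (A), $u\le b$. In case (B), $(u-1)^+\in BV(\Omega)$ by Lemma \ref{l:equi}. In both cases $u<\infty$ a.e., and $F_n\to F:=\hat h(x,u)f$ a.e.

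Lower semicontinuity and Fatou's lemma give
\[
\mu:=-\diver z\ge|DT_k(v)|+F\qquad\forall k>0.
\]
By Lemma \ref{l:adm}, $\mu$ is finite, so $F\in L^1(\Omega)$. As $\hat h(x,0)=\infty$ on $E$, we have $u>0$ a.e.\ on $E\cap\{f>0\}$. This set has positive measure, so Lemma \ref{l:poinc} gives $v\in BV(\Omega)$. Letting $k\to\infty$, we can write
\[
\mu=\mu_0+\sigma,\qquad\mu_0=|Dv|+F,\qquad\sigma\ge0.
\]
For each $c>0$, $g$ has a positive lower bound on $[0,c]$, so $T_c(u)$ is a Lipschitz function of $v$. It follows that $u\in BV(\Omega)$ in both cases.

\medskip\noindent\textbf{Step 2.} An inequality up to the boundary.

Fix $t\in(\Gamma(0),\Gamma(\infty))$ and $k>t$, and take $n$ so large that $\alpha_n<t$. Put
\[
W(s)=(e^s-e^t)^+,\qquad w_n=\min\{v_n,k\},\qquad w=\min\{v,k\}.
\]
The choice $\phi=(e^{v_n}-e^k)^+$ in \eqref{weak}, together with Lemma \ref{l:equi} and Vitali's theorem, gives
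\[
e^k\int_{\{v_n>k\}}|\nabla v_n|^{p_n}=\into(e^{v_n}-e^k)^+F_n\longrightarrow\varepsilon_k:=\into(e^v-e^k)^+F.
\]
Since $e^vF\chi_{\{v>t\}}\in L^1(\Omega)$, we have $\varepsilon_k\to0$ as $k\to\infty$.

Now let $\varphi\in C^1(\R^N)$ with $0\le\varphi\le1$, and take $\phi=W(w_n)\varphi$ in \eqref{weak}. After cancellation,
\[
e^t\int_{\{t<v_n<k\}}\varphi|\nabla v_n|^{p_n}+\into W(w_n)z_n\cdot\nabla\varphi
=\into W(w_n)F_n\varphi+W(k)\int_{\{v_n>k\}}\varphi|\nabla v_n|^{p_n}.
\]
The functions $(w_n-t)^+$ have zero trace. We extend them by zero and use lower semicontinuity in $\R^N$. Since $W(w_n)\to W(w)$ in $L^2$, and $W(w_n)F_n\to W(w)F$ in $L^1$ by Lemma \ref{l:equi}, we obtain
\[
e^t\into\varphi|D(w-t)^+|+e^t\intdo\varphi(w-t)^++\into W(w)z\cdot\nabla\varphi\le\into W(w)F\varphi+\varepsilon_k.
\]
By \eqref{green},
\[
\into W(w)z\cdot\nabla\varphi=\into\varphi W(w)^*\,d\mu-\into\varphi\,(z,DW(w))+\intdo\varphi W(w)[z,\nu].
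\]
As $\mu\ge|Dw|+F+\sigma$, it follows that $\int_{\overline\Omega}\varphi\,d\pi\le\varepsilon_k$, where
\[
\pi=\begin{cases}
e^t|D(w-t)^+|+W(w)^*(|Dw|+\sigma)-(z,DW(w))&\text{in }\Omega,\\[2pt]
\big(e^t(w-t)^++W(w)[z,\nu]\big)\HH&\text{on }\partial\Omega.
\end{cases}
\]
Since $\varphi$ is arbitrary, the positive part of $\pi$ satisfies
\begin{equation}\label{pi}
\pi^+(\overline\Omega)\le\varepsilon_k.
\end{equation}

\medskip\noindent\textbf{Step 3.} The limit has no jump part.

We have $W'=W+e^t\chi_{(t,\infty)}$. The chain rule \cite[Theorem 3.99]{AFP} therefore gives, in $\Omega$,
\begin{equation}\label{three}
\pi=\big(|DW(w)|-(z,DW(w))\big)+W(w)^*\sigma+\Theta(w^-,w^+)\,\HH\llcorner J_w,
\end{equation}
where
\[
\Theta(r,s)=(s-r)\frac{W(r)+W(s)}2-\int_r^sW.
\]
The function $W$ is convex, and strictly convex in $(t,\infty)$. So $\Theta(r,s)\ge0$ for $r<s$, with strict inequality if $s>t$. The three measures in \eqref{three} are thus non-negative, and each has mass at most $\varepsilon_k$. In particular,
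\[
\int_{J_v\cap\{v^+<k\}}\Theta(v^-,v^+)\,d\HH\le\varepsilon_k.
\]
Letting $k\to\infty$, we find $v^+\le t$ $\HH$-a.e.\ on $J_v$. Since $v^+>v^-\ge\Gamma(0)$ and $t>\Gamma(0)$ is arbitrary, $\HH(J_v)=0$. Hence $D^ju=0$, and $|Dv|=g(u)|Du|$ by \eqref{chain}.

The second measure in \eqref{three} increases with $k$ while its mass tends to zero. Therefore
\begin{equation}\label{sigma}
\sigma(\{v>\Gamma(0)\})=0.
\end{equation}

\medskip\noindent\textbf{Step 4.} The boundary condition.

Letting $k\to\infty$ in the boundary part of \eqref{pi}, we get
\[
-[z,\nu]\ge\frac{e^t(v-t)}{e^v-e^t}\qquad\HH\text{-a.e.\ on }\partial\Omega\cap\{v>t\}.
\]
Outside one null set, this holds for all rational $t\in(\Gamma(0),\Gamma(\infty))$. Letting $t\uparrow v(x)$ gives $[z,\nu]=-1$ a.e.\ on $\partial\Omega\cap\{v>\Gamma(0)\}$.

\medskip\noindent\textbf{Step 5.} The vector field.

By \eqref{sigma}, \eqref{green}, Step 4 and \eqref{three},
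\[
\|W(w)\|-\into W(w)\,d\mu_0=\into\big(|DW(w)|-(z,DW(w))\big)\le\varepsilon_k.
\]
The measure $\mu_0\le\mu$ is admissible, so $\mu_0=-\diver z_0$ with $\|z_0\|_\infty\le1$. Let $\mathcal D\ge0$ be the function of Lemma \ref{l:level} associated with $u$ and $\mu_0$. Part (a) of that lemma, with $\zeta=W(\min\{\Gamma,k\})$, gives
\[
\int_{\{s\,:\,t<\Gamma(s)<k\}}g(s)e^{\Gamma(s)}\mathcal D(s)\,ds\le\varepsilon_k.
\]
Letting $k\to\infty$ and then $t\downarrow\Gamma(0)$, we get $\mathcal D=0$ a.e. By part (b), the pair $(u,z_0)$ satisfies \eqref{d2} and \eqref{d3}. Moreover $-\diver z_0=g(u)|Du|+F$.

\medskip\noindent\textbf{Step 6.} The modification of $h$ is not active.

Let $\xi=\min\{u/a,1\}$ and $\eta=\max\{\xi,\chi_E\}$. Since $\mathcal D=0$, we have $\|\xi\|=\into\xi\,d\mu_0$. Also $\eta^*\ge\xi$ $\HH$-a.e.\ and $\mu_0\ge F$. Lemma \ref{l:adm} then gives
\[
\|\eta\|-\|\xi\|\ge\into(\eta^*-\xi)\,d\mu_0\ge\int_E(1-\xi)F.
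\]
On the other hand, the coarea formula and the minimality of $E$ give
\[
\|\xi\chi_E\|-h(a)\int_E\xi f=\int_0^1J(E\cap\{\xi>s\})\,ds\ge J(E).
\]
Combining these inequalities with \eqref{submod}, we obtain
\[
\int_E(1-\xi)F\le\|\eta\|-\|\xi\|\le P(E)-\|\xi\chi_E\|\le h(a)\int_E(1-\xi)f.
\]
But $F>h(a)f$ on $E\cap\{f>0\}\cap\{u<a\}$, while $\xi=1$ on $\{u\ge a\}$. Therefore $u\ge a$ a.e.\ on $E\cap\{f>0\}$. It follows that $F=h(u)f$ and $\|u\|_\infty\ge a$, and $u$ solves \eqref{P}.
\end{proof}

\section{Necessary conditions and uniqueness}\label{s5}

We begin with the behaviour of a bounded solution near its maximum.

\begin{lemma}\label{l:top}
Let $u$ be a bounded solution and $M=\|u\|_\infty$. Then $\min_{[0,M]}h\le\Lambda$. If $M>0$, then $h(M)\ge\Lambda$, and for a.e.\ $t\in(0,M)$,
\begin{equation}\label{top}
\big(1-\Gamma(M)+\Gamma(t)\big)P(\{u>t\})\le\int_{\{u>t\}}h(u)f.
\end{equation}
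\end{lemma}

\begin{proof}
The measure $\mu=-\diver z$ is admissible and $\mu\ge(\min_{[0,M]}h)f$. This gives the first claim. By Lemma \ref{l:level}, $P(\{u>t\})=\mu(\{u>t\})$ for a.e.\ $t$, and the right-hand side is non-increasing in $t$. Thus \eqref{chain} gives, for a.e.\ $t\in(0,M)$,
\[
\int_{\{u>t\}}g(u)|Du|=\int_t^Mg(s)P(\{u>s\};\Omega)\,ds\le\big(\Gamma(M)-\Gamma(t)\big)P(\{u>t\}).
\]
Evaluating \eqref{d1} on $\{u>t\}$ now yields \eqref{top}. For $t$ close to $M$, the left-hand side of \eqref{top} is positive. Hence $\int_{\{u>t\}}f>0$ and
\[
\big(1-\Gamma(M)+\Gamma(t)\big)\Lambda\le\max_{[t,M]}h.
\]
We conclude by letting $t\uparrow M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bdd}]
(i) Necessity follows from Lemma \ref{l:top}. Conversely, let $h(b)\le\Lambda$. If $h(0)>\Lambda$, then $b>0$ and $h(a)>\Lambda$ for small $a\in(0,b)$, so Proposition \ref{p:exist} applies. If $h(0)\le\Lambda$ and $g$ is integrable at zero, then $h(0)f$ is admissible and $u\equiv0$ is a solution, as observed in \cite[Theorem 7.1]{MOP}.

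(iii) Apply Proposition \ref{p:exist} with $a=b=M$.

(ii) Sufficiency follows from (iii). Let $u$ be a bounded solution, $M=\|u\|_\infty$, and let $E$ attain $\Lambda$. Since $\Gamma(0)=-\infty$ and $\Gamma(u)\in L^1_{\rm loc}(\Omega)$, we have $u>0$ a.e. By Lemma \ref{l:adm},
\[
\int_Eh(u)f\le P(E)=\Lambda\int_Ef.
\]
So $h(s)\le\Lambda$ for some $s\in(0,M]$. As $h(M)\ge\Lambda$, the function $h$ takes the value $\Lambda$ in $[s,M]$.

Finally, let $f\in L^N(\Omega)$ and let $E_j$ be a minimizing sequence for $\Lambda$. By the H\"older and isoperimetric inequalities,
\[
P(E_j)\le C\int_{E_j}f\le C\|f\|_{L^N(E_j)}P(E_j).
\]
Hence $P(E_j)$ is bounded and $|E_j|$ stays away from zero. A subsequence converges in $L^1$ to a set $E$ with $0<P(E)\le\Lambda\int_Ef$.
\end{proof}

Theorem \ref{th:uniq} follows from Lemma \ref{l:top} and the next comparison principle.

\begin{proposition}\label{p:comp}
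Let $h$ be strictly decreasing, and let $0\le f_1\le f_2\in L^1(\Omega)$, $f_2\not\equiv0$. Let $u_1$ be a bounded solution with datum $f_1$. Let $u_2$ satisfy Definition \ref{def} with datum $f_2$, except possibly for \eqref{d3}. Then $u_1\le u_2$.
\end{proposition}

\begin{proof}
Suppose not, and let $M=\|u_1\|_\infty$. Choose $\delta\in(0,M)$ such that $u_1>\max\{u_2,\delta\}$ on a set of positive measure, and put
\[
y_i=\Gamma\big(\min\{\max\{u_i,\delta\},M\}\big),\qquad q=y_1-y_2-\varepsilon\,(\Gamma(M)-y_1).
\]
We fix $\varepsilon>0$ so small that $\ell:=\operatorname{ess\,sup}q>0$. Let $z_i$ be the field of $u_i$. By Lemma \ref{l:level}(c), $(z_i,Dy_i)=|Dy_i|$. Therefore
\begin{equation}\label{mono}
(z_1,Dq)\ge(1+\varepsilon)|Dy_1|-|Dy_2|\ge(z_2,Dq).
\end{equation}

For $s\in(\ell/2,\ell)$ let $\phi=((q-s)^+)^2$ and $\Phi=\frac13((q-s)^+)^3$, so that $\Phi\le(\ell-s)\phi$. On $\{q>s\}$ we have $y_1-y_2>\ell/2$. So on this set $u_1>\delta$ and $g(u_1)|Du_1|=|Dy_1|$. By strict monotonicity and compactness, there also
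\[
h(u_2)\ge h(u_1)+c,
\]
with $c>0$ independent of $s$. Likewise, $u_1>0$ and hence $[z_1,\nu]=-1$ on $\partial\Omega\cap\{q>s\}$. Using also $g(u_2)|Du_2|\ge|Dy_2|$ and $|[z_2,\nu]|\le1$, we deduce from \eqref{green} that
\begin{align}
\into(z_1,D\psi)+\intdo\psi&=\into\psi|Dy_1|+\into\psi\,h(u_1)f_1\qquad\text{for }\psi=\phi,\ \Phi,\label{c1}\\
\into(z_2,D\phi)+\intdo\phi&\ge\into\phi|Dy_2|+\into\phi\,(h(u_1)+c)f_2.\notag
\end{align}
By \eqref{pchain} and \eqref{mono}, $(z_2,D\phi)\le(z_1,D\phi)$. Hence
\begin{equation}\label{c2}
\into\phi|Dy_2|+c\into\phi f_2\le\into\phi|Dy_1|.
\end{equation}
Now use \eqref{c2}, then \eqref{mono} with $(z_1,D\Phi)=\phi\,(z_1,Dq)$, and finally \eqref{c1} with $\psi=\Phi$. This gives
\[
\varepsilon\into\phi|Dy_1|+c\into\phi f_2\le\into(z_1,D\Phi)\le(\ell-s)\Big(\into\phi|Dy_1|+h(\delta)\into\phi f_2\Big).
\]
For $s$ close to $\ell$, this forces $\into\phi|Dy_1|=\into\phi f_2=0$. By \eqref{c2}, also $\into\phi|Dy_2|=0$. Thus $D\Phi=\phi\,Dq=0$. Since $\Omega$ is connected and $s<\ell$, the function $\Phi$ is a positive constant, and so is $\phi$. Then $f_2\equiv0$, a contradiction.
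\end{proof}

\section{Positivity on the boundary}\label{s6}

\begin{proof}[Proof of Theorem \ref{th:trace}]
The function $v=\Gamma(u)$ is finite a.e. By \eqref{chain} and \eqref{d1}, $|Dv|\le-\diver z$, which is a finite measure. Lemma \ref{l:poinc} gives $v\in BV(\Omega)$. In particular, $v$ has a finite trace $\HH$-a.e.\ on $\partial\Omega$, and the trace of $u$ is its image under $\Gamma^{-1}$. If $\Gamma(0)=-\infty$, this image is positive. Then \eqref{d3} gives $[z,\nu]=-1$, and the identity is \eqref{green} with $\phi=1$.
\end{proof}

\section{On the sharpness of the hypotheses}\label{s7}

We first show that \eqref{hZ} is necessary.

\begin{proof}[Proof of the second part of Theorem \ref{th:Lm}]
Assume that $B_R=B_R(0)\subset\Omega$. Let $\delta>0$ satisfy $\delta h(1)^{1/\kappa}<R^{N-1}$. For $s>1$ define $r\in(0,R)$ and $f_{\delta,s}$ by
\[
r^{N-1}=\delta h(s)^{1/\kappa},\qquad f_{\delta,s}=\frac N{r\,h(s)}\chi_{B_r}.
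\]
Since $\frac Nm-1=(N-1)\kappa$, we have $\|f_{\delta,s}\|_{L^{m,1}}=C\delta^\kappa$ with $C=C(N,m)$.

For $t\in(1,s)$ let $R_t=\min\{R,\,re^{(\Gamma(s)-\Gamma(t))/(N-1)}\}$. A direct computation shows that
\[
\underline u=\Gamma^{-1}\Big(\Gamma(s)-(N-1)\log^+\frac{|x|}r\Big),\qquad z=-\frac x{\max\{|x|,r\}}
\]
is a bounded solution in $B_{R_t}$ with datum $f_{\delta,s}$, and $\underline u>t$ there.

Let $u$ solve \eqref{P} with a datum $f\ge f_{\delta,s}$. Proposition \ref{p:comp}, applied in $B_{R_t}$, gives $B_{R_t}\subset\{u>t\}$ up to a null set. By the coarea formula and the isoperimetric inequality,
\[
\frac{\|u\|}{N\omega_N}\ge I(\delta,s):=\int_1^s\min\big\{R^{N-1},\,\delta A(s)e^{-\Gamma(t)}\big\}\,dt,\qquad A(s)=h(s)^{1/\kappa}e^{\Gamma(s)}.
\]

We claim that $\sup_sI(\delta,s)=\infty$. Take $s_i\to\infty$ with $h(s_i)^{1/\kappa}Z(s_i)\to\infty$. If $A(s_i)$ is unbounded, the claim follows from Fatou's lemma. Otherwise, since $e^{-\Gamma(t)}\le1$ for $t\ge1$, there is $c>0$ with
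\[
I(\delta,s_i)\ge c\int_1^{s_i}A(s_i)e^{-\Gamma(t)}\,dt=c\,h(s_i)^{1/\kappa}Z(s_i)\to\infty.
\]

Now choose small $\delta_j>0$ with $\sum_j\delta_j^\kappa<\infty$, and then $s_j>1$ with $I(\delta_j,s_j)\ge j$. The function $f=1+\sum_jf_{\delta_j,s_j}$ belongs to $L^{m,1}(\Omega)$. A solution with this datum would satisfy $\|u\|\ge N\omega_Nj$ for all $j$, which is impossible.
\end{proof}

Next we show that the attainment of $\Lambda$ is exactly what Theorem \ref{th:bdd}(ii) requires.

\begin{proposition}\label{p:sharp}
Suppose that $g$ is not integrable at zero and that $\Lambda$ is not attained. Let
\[
h(s)=\Lambda\big(1-\sqrt{|s-1|}\big)^+.
\]
Then $h(1)=\Lambda$, but \eqref{P} has no bounded solution.
\end{proposition}

\begin{proof}
Let $u$ be a bounded solution. Then $u>0$ a.e., so \eqref{top} shows that $h\not\equiv0$, that is, $\Lambda>0$. Since $h(\|u\|_\infty)\ge\Lambda$, we have $\|u\|_\infty=1$.

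Let $\omega(r)=\int_{\{u>1-r\}}f$, which is positive for small $r>0$ by \eqref{top}. We combine \eqref{top} with $P(\{u>1-r\})\ge\Lambda\omega(r)$ and obtain
\[
\int_{\{u>1-r\}}\sqrt{1-u}\,f\le Cr\,\omega(r).
\]
This holds for a.e.\ small $r$, and hence for all small $r$ by left continuity. The left-hand side is at least $\sqrt{r/2}\,(\omega(r)-\omega(r/2))$. Therefore
\[
\omega(r/2)\ge(1-C\sqrt{2r})\,\omega(r).
\]
Iteration gives a convergent infinite product, so $\int_{\{u=1\}}f=\omega(0^+)>0$. Letting $t\uparrow1$ in \eqref{top} and using the lower semicontinuity of the perimeter, we get $P(\{u=1\})\le\Lambda\int_{\{u=1\}}f$. Thus $\Lambda$ is attained, a contradiction.
\end{proof}

\begin{example}
Let $\Omega=B_1$ and $f=(N-1)(|x|^{-1}-1)\in L^{N,\infty}(B_1)$. The measure $\frac{N-1}{|x|}=\diver\frac x{|x|}$ is admissible, so $\int_Ef<P(E)$ whenever $|E|>0$. Small balls centred at the origin show that $\Lambda=1$. Hence $\Lambda$ is not attained, and the criterion of Theorem \ref{th:bdd}(ii) does not extend from $L^N(\Omega)$ to $L^{N,\infty}(\Omega)$.
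\end{example}

\end{document}
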